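\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Spectra of polyhedral layers: a short proof]{A short proof of the structure of the Dirichlet spectrum in 3-dimensional polyhedral layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet Laplacian is considered in a layer of unit width along the boundary of a convex polyhedral angle. Bakharev and Matveenko proved that its essential spectrum is a ray determined by the sharpest edge and that its discrete spectrum is finite. A short self-contained proof of this theorem is given. The spectral analysis of truncated waveguides is replaced by a first order differential inequality valid for arbitrary functions, and no Hardy inequality is needed. The proof also covers angles without an inscribed ball.
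\end{abstract}

\maketitle

\section{Introduction}

The number of waves trapped by a Dirichlet layer depends in a delicate way on its geometry at infinity. Layers around smooth asymptotically flat surfaces were studied in \cite{DuExKr01, CaExKr04}. A circular conical layer has infinitely many eigenvalues below the essential spectrum \cite{ExTa10}, and the same happens for other smooth cones \cite{OuPa18}. Edges change the picture. Each edge guides waves at energies lower than those admitted by the flat parts of the layer, so the threshold of the essential spectrum moves down and only finitely many eigenvalues remain below it.

This effect was found by Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DaLaOu18} for the Fichera layer, which is built on an octant. Bakharev and Nazarov \cite{BaNa21} showed that the discrete spectrum of that layer is nonempty and treated higher dimensions; see \cite{ChNaTa24} for a related mixed problem. The general result is due to Bakharev and Matveenko \cite[Theorem 1]{BaMa24}. It concerns any convex polyhedral angle with an inscribed ball. The essential spectrum is the ray $[\Lambda_\dagger,+\infty)$, where $\Lambda_\dagger$ is the first eigenvalue of the planar {\sf L}-shaped waveguide whose opening is the smallest dihedral angle, and the discrete spectrum is finite.

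The difficulty lies in the finiteness. The sections of the layer across an edge are truncated waveguides, and their first eigenvalues, with Neumann conditions on the cuts, may lie below $\Lambda_\dagger$. Both \cite{DaLaOu18} and \cite{BaMa24} show that the deficit is exponentially small, and both do so by studying eigenfunctions. In \cite{DaLaOu18} the eigenfunctions of the truncated waveguides are estimated uniformly, differentiated with respect to the length, and used in a Born--Oppenheimer reduction. In \cite{BaMa24} the deficit is estimated by combining the decay of the planar eigenfunction, a commutator identity, and the limiting behavior of the first two eigenvalues of the truncated waveguides. A further step converts it into a weighted term on a fixed cylinder, which is absorbed by a Hardy-type inequality.

In this work the theorem is proved without these tools. Take an arbitrary function in a waveguide, cut it off at distance $r$ from the corner, and continue it by an exponential. The variational principle for the whole waveguide then reads $E'(r)+kE(r)\geq0$, where $E(r)$ is the energy of the truncated part measured from the threshold and $k=\sqrt{\pi^2-\Lambda_\dagger}$. One integration shows both that the deficit is exponentially small and that it is carried by a fixed cylinder. The Cauchy--Schwarz inequality along this cylinder finishes the estimate. We do not revisit the two other results of \cite{BaMa24}, on regular layers and on a layer without discrete spectrum.

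The plan of slicing across the edges and compensating the deficit by the longitudinal derivative is taken from \cite{DaLaOu18, BaMa24}. Differential inequalities for the energy of a truncated cylinder are the classical route to Saint-Venant's principle \cite{To65}, where they are applied to solutions of an equation. Our one-dimensional estimate is the usual argument behind Bargmann's condition \cite{Ba52} for the absence of bound states. The contribution of this work is Lemma \ref{main-lemma} and its use in place of the spectral theory of truncated waveguides.

The text is arranged as follows. Section \ref{sec-2} describes the layer and the operator. Section \ref{sec-3} recalls two classical facts on planar waveguides and proves the differential inequality. The theorem is proved in Section \ref{sec-4}, and the assumption on the inscribed ball is removed in Section \ref{sec-5}.

\section{Statement of the problem}\label{sec-2}

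\subsection{Geometry of the layer}\label{sec-2.1}

Let $\Upsilon'\subset\mathbb R^3$ be an open polyhedral angle with vertex $O'$, that is, a cone over a convex $n$-gon, $n\geq3$, whose plane does not contain $O'$. The layer $\Pi$ consists of the points of $\Upsilon'$ at distance less than one from $\partial\Upsilon'$. As in \cite{BaMa24}, assume that some ball in $\Upsilon'$ touches all the faces. Place the origin $O$ at the center of such a ball of radius one. Let $\nu_1,\dots,\nu_n$ be the outward unit normals of the faces, numbered cyclically modulo $n$. Then
\[
\Pi=\{x\colon 0<\max_j\nu_j\cdot x<1\}=\Upsilon'\setminus\Upsilon,\qquad
\Upsilon=\{x\colon \max_j\nu_j\cdot x\leq0\},
\]
and the inner angle $\Upsilon$ is the shift of $\overline{\Upsilon'}$ with vertex $O$. Its face $\Gamma_j$ with normal $\nu_j$ is a plane angle of size $\alpha_j\in(0,\pi)$. Its edge $\ell_j=\Gamma_{j-1}\cap\Gamma_j$ has unit direction $e_j$ and dihedral angle $\beta_j\in(0,\pi)$. Note that
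\begin{equation}\label{other-faces}
\nu_i\cdot e_j<0\qquad\text{for } i\neq j-1,\,j .
\end{equation}

The planar analogue of $\Pi$, built on an angle of size $\beta\in(0,\pi)$, is the {\sf L}-shaped waveguide $\omega=\omega(\beta)$. The perpendiculars dropped from its inner vertex to the two outer sides divide it into a convex quadrilateral $\omega^0$ and two half-strips, called outlets. In each outlet we use the longitudinal coordinate $s>0$ and the transverse coordinate $t\in(0,1)$. The truncated waveguide $\omega^R$ is $\omega^0$ together with the parts $s<R$ of both outlets.

When working with the edge $\ell_j$, we write $x=(\xi,z)$, where $z=e_j\cdot x$ and $\xi$ is the projection of $x$ onto the plane $e_j^\perp$. In these coordinates
\begin{equation}\label{wedge}
\{x\colon 0<\max(\nu_{j-1}\cdot x,\ \nu_j\cdot x)<1\}=\omega_j\times\mathbb R,\qquad \omega_j=\omega(\beta_j).
\end{equation}

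We sort the points $x\in\Pi$ by the position of the nearest point $p\in\Upsilon$, ignoring sets of measure zero. The vector $x-p$ is a nonnegative combination of the normals of the faces containing $p$. Hence $\Pi$ is covered by the following pairwise disjoint sets.
\begin{itemize}
\item The intersection $\Pi_0$ of $\Upsilon'$ with the convex cone spanned by $\nu_1,\dots,\nu_n$ (here $p=O$). It is convex. It is bounded, because all points of $\Upsilon'$ are within distance $|OO'|$ of $\Upsilon$.
\item The cylinders $\omega_j^0\times(0,+\infty)$ (here $p$ is inside the edge $\ell_j$).
\item The prisms $\{p+t\nu_j\colon p\in\Gamma_j,\ 0<t<1\}$ (here $p$ is inside the face $\Gamma_j$).
\end{itemize}
Near $O$ a cylinder may protrude from $\Pi$. This is harmless, since we extend all functions by zero outside $\Pi$.

Put $c=\min_j\tan(\alpha_j/2)$ and, for a parameter $L\geq1$, define
\begin{equation}\label{partition}
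G=\Pi_0\cup\bigcup_{j=1}^n\big(\omega_j^0\times(0,L)\big),\qquad
\varpi_j=\{(\xi,z)\colon z>L,\ \xi\in\omega_j^{cz}\}.
\end{equation}
The set $\varpi_j$ consists of the part $z>L$ of the $j$-th cylinder and of the prisms over the regions $\{z>L,\ 0<s<cz\}$ in $\Gamma_{j-1}$ and $\Gamma_j$. Each of these regions lies between $\ell_j$ and the bisector of its face. Therefore $G,\varpi_1,\dots,\varpi_n$ are disjoint, and the rest $\Pi_*$ of the layer is a union of prisms of height one over subsets of the faces.

\subsection{The spectral problem}

For an open set $\Omega$, let $\mathfrak A_\Omega$ be the Dirichlet Laplacian. It is generated by the form $\|\nabla u;L_2(\Omega)\|^2$ on $H^1_0(\Omega)$, and its domain is $\{u\in H_0^1(\Omega)\colon \Delta u\in L_2(\Omega)\}$. We write $\lambda_1(\omega)$ for the bottom of the spectrum of $\mathfrak A_\omega$ and set
\[
\Lambda_\dagger=\lambda_1(\omega(\beta_\dagger)),\qquad \beta_\dagger=\min_j\beta_j .
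\]
Besides the basic spectral theory of self-adjoint operators, we use the smoothness of weak solutions of the Helmholtz equation, the compactness of the embedding $H^1\subset L_2$ in bounded convex domains, and the Friedrichs inequality
\begin{equation}\label{Friedrichs}
\int_0^1|g'|^2\,dt\geq\pi^2\int_0^1|g|^2\,dt,\qquad g\in H_0^1(0,1).
\end{equation}

\section{{\sf L}-shaped waveguides}\label{sec-3}

The first statement is classical, see \cite{AvBeGiMa91, DaLaRa12}, and is used in the earlier proofs as well. We prove it only to keep the text self-contained. The trial function follows the idea of \cite{GoJa92}, and the monotonicity argument is a variant of those in \cite{DaLaRa12, BaMa25}.

\begin{proposition}\label{classical}
For every $\beta\in(0,\pi)$ the number $\lambda_1(\omega(\beta))$ is an eigenvalue and is less than $\pi^2$. It increases with $\beta$.
\end{proposition}

\begin{proof}
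In suitable Cartesian coordinates $\omega=\{0<h<1\}$, where $h=y_1\sin\frac\beta2+|y_2|\cos\frac\beta2$. Let $\mathfrak b[v,w]=(\nabla v,\nabla w)_\omega-\pi^2(v,w)_\omega$. Put $\psi=\sin\pi h$ and $\psi_m=\chi(y_2/m)\psi$, where $\chi\in C_0^\infty(\mathbb R)$ is real and equals one near zero. The functions $|\nabla\psi|^2-\pi^2\psi^2$ and $\psi\,\partial_2\psi$ have zero mean on each segment $y_2={\rm const}$, so $\mathfrak b[\psi_m,\psi_m]=O(1/m)$. If $\mathfrak b$ were nonnegative, the Cauchy--Schwarz inequality would give $\mathfrak b[\psi,\varphi]=\lim\mathfrak b[\psi_m,\varphi]=0$ for all $\varphi\in C_0^\infty(\omega)$. Then $\psi$ would be smooth in $\omega$, whereas $\partial_2\psi$ jumps across $y_2=0$. Thus $\lambda_1(\omega)<\pi^2$. The spectrum below $\pi^2$ is discrete, by \eqref{Friedrichs} in the outlets and the compact embedding in $\omega^0$.

The substitution $X=y_1\sin\frac\beta2$, $Y=y_2\cos\frac\beta2$ maps $\omega(\beta)$ onto the fixed domain $\{0<X+|Y|<1\}$. It turns the Rayleigh quotient into
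\[
a+(b-a)\cos^2\tfrac\beta2,\qquad a=\|\partial_Xv\|^2/\|v\|^2,\quad b=\|\partial_Yv\|^2/\|v\|^2,
\]
where $a\geq\pi^2$ by \eqref{Friedrichs}. For the first eigenfunction the quotient is below $\pi^2$, so $b<a$. Decreasing $\beta$ therefore decreases the quotient of this function.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{main-lemma}
Let $0\leq\Lambda\leq\lambda_1(\omega)$, $k=\sqrt{\pi^2-\Lambda}>0$ and $R>0$. If $v\in C^1(\mathbb R^2)$ vanishes on $\partial\omega\cap\partial\omega^R$, then
\[
\int_{\omega^R}\big(|\nabla v|^2-\Lambda|v|^2\big)\,d\xi\ \geq\ -\Lambda e^{-kR}\int_{\omega^0}|v|^2\,d\xi .
\]
\end{lemma}

\begin{proof}
Put $E(r)=\int_{\omega^r}(|\nabla v|^2-\Lambda|v|^2)\,d\xi$. For $0<r<R$, let $\gamma_r$ be the union of the cross-sections $s=r$ of the two outlets. By \eqref{Friedrichs},
\begin{equation}\label{section}
k^2\int_{\gamma_r}|v|^2\,dt\leq\int_{\gamma_r}\big(|\partial_tv|^2-\Lambda|v|^2\big)\,dt\leq E'(r).
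\end{equation}
Let $w=v$ in $\omega^r$, and let $w(s,t)=e^{-k(s-r)}v(r,t)$ for $s>r$ in each outlet. Then $w\in H_0^1(\omega)$. Since $\Lambda\leq\lambda_1(\omega)$, we obtain from \eqref{section}
\begin{align*}
0&\leq\int_\omega\big(|\nabla w|^2-\Lambda|w|^2\big)\,d\xi\\
&=E(r)+\frac1{2k}\int_{\gamma_r}\big(k^2|v|^2+|\partial_tv|^2-\Lambda|v|^2\big)\,dt\leq E(r)+\frac1kE'(r).
\end{align*}
Hence $e^{kr}E(r)$ is nondecreasing, and $e^{kR}E(R)\geq E(0)\geq-\Lambda\int_{\omega^0}|v|^2\,d\xi$.
\end{proof}

\section{The essential and the discrete spectrum}\label{sec-4}

We begin with the easy inclusion. It follows from the usual Weyl construction, which needs no decay estimate for the planar eigenfunction.

\begin{proposition}\label{inclusion}
The ray $[\Lambda_\dagger,+\infty)$ is contained in $\sigma_{ess}(\mathfrak A_\Pi)$.
\end{proposition}

\begin{proof}
Choose $j$ with $\beta_j=\beta_\dagger$, a first eigenfunction $v_\dagger$ in $\omega_j$, and $\kappa\geq0$. The function $U=v_\dagger(\xi)e^{i\kappa z}$ satisfies $-\Delta U=(\Lambda_\dagger+\kappa^2)U$ in $\omega_j\times\mathbb R$. Take $\chi\in C_0^\infty(\mathbb R)$ equal to one near zero and put
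\[
\eta_m=\chi(|\xi|/m)\,\chi((z-T_m)/m).
\]
By \eqref{other-faces} and \eqref{wedge}, for large enough $T_m$ the sets $\Pi$ and $\omega_j\times\mathbb R$ coincide near the support of $\eta_m$. Then $\eta_mU$ belongs to the domain of $\mathfrak A_\Pi$, and
\[
(\mathfrak A_\Pi-\Lambda_\dagger-\kappa^2)(\eta_mU)=-2\nabla\eta_m\cdot\nabla U-U\Delta\eta_m .
\]
Here $v_\dagger\in H^1(\omega_j)$, the derivatives of $\eta_m$ are $O(1/m)$, and its support has length $O(m)$ in $z$. So the $L_2$-norm of the right-hand side is $O(m^{-1/2})$, while the norm of $\eta_mU$ tends to infinity. Thus the whole ray lies in the spectrum. None of its points is isolated, so it lies in the essential spectrum.
\end{proof}

\begin{theorem}[Bakharev--Matveenko]\label{main}
The essential spectrum of $\mathfrak A_\Pi$ equals $[\Lambda_\dagger,+\infty)$. The discrete spectrum lies below $\Lambda_\dagger$ and has finite total multiplicity.
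\end{theorem}

\begin{proof}
In view of Proposition \ref{inclusion}, it suffices to show that the spectral subspace of $\mathfrak A_\Pi$ for the interval $(-\infty,\Lambda_\dagger)$ is finite-dimensional. By Proposition~\ref{classical}, $\Lambda_\dagger<\pi^2$ and $\Lambda_\dagger\leq\lambda_1(\omega_j)$ for all $j$. Put $k=\sqrt{\pi^2-\Lambda_\dagger}$ and choose $L\geq1$ in \eqref{partition} so large that
\begin{equation}\label{choice}
\Lambda_\dagger\int_L^{\infty}(1+z)e^{-kcz}\,dz\leq\frac12 .
\end{equation}
For $u\in C_0^\infty(\Pi)$ write $\mathfrak q(\Omega)=\int_\Omega(|\nabla u|^2-\Lambda_\dagger|u|^2)\,dx$. Inequality \eqref{Friedrichs} on the segments that make up $\Pi_*$ gives $\mathfrak q(\Pi_*)\geq0$, so
\begin{equation}\label{sum}
\mathfrak q(\Pi)\geq\mathfrak q(G)+\sum_{j=1}^n\mathfrak q(\varpi_j).
\end{equation}

For $z>L$ the function $u(\cdot,z)$ vanishes on $\partial\omega_j\cap\partial\omega_j^{cz}$, because the inner part of this boundary lies in $\Upsilon$ and the outer part lies outside $\Upsilon'$. We apply Lemma \ref{main-lemma} to it with $R=cz$ and keep $|\partial_zu|^2$ only over $\omega_j^0$. This gives
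\begin{equation}\label{horn}
\mathfrak q(\varpi_j)\geq\int_{\omega_j^0}\int_L^\infty\big(|\partial_zu|^2-\Lambda_\dagger e^{-kcz}|u|^2\big)\,dz\,d\xi .
\end{equation}
Fix $\xi\in\omega_j^0$ and let $f=u(\xi,\cdot)$. For $z\geq1$ the Newton--Leibniz formula and the Cauchy--Schwarz inequality yield
\[
|f(z)|^2\leq\Big(\int_0^1|f|+\int_0^z|f'|\Big)^2\leq(1+z)\Big(\int_0^1|f|^2+\int_0^\infty|f'|^2\Big).
\]
By \eqref{choice}, the inner integral in \eqref{horn} is therefore at least
\[
\int_L^\infty|f'|^2-\frac12\int_0^1|f|^2-\frac12\int_0^\infty|f'|^2\ \geq\ -\frac12\int_0^L\big(|f'|^2+|f|^2\big).
\]
The cylinders $\omega_j^0\times(0,L)$ are disjoint parts of $G$. Hence the sum over $j$ in \eqref{sum} is at least $-\frac12\int_G(|\nabla u|^2+|u|^2)\,dx$, and
\begin{equation}\label{final}
\int_\Pi\big(|\nabla u|^2-\Lambda_\dagger|u|^2\big)\,dx\ \geq\ \frac12\int_G\big(|\nabla u|^2-(2\Lambda_\dagger+1)|u|^2\big)\,dx .
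\end{equation}
By density, \eqref{final} holds for all $u\in H_0^1(\Pi)$.

The set $G$ is a finite disjoint union of bounded convex domains. So the direct sum of their Neumann Laplacians has a finite number $N$ of eigenvalues below $2\Lambda_\dagger+1$, counted with multiplicity. If $u|_G$ is orthogonal to the corresponding $N$ eigenfunctions, the right-hand side of \eqref{final} is nonnegative. The left-hand side is negative for every nonzero $u$ in the spectral subspace for $(-\infty,\Lambda_\dagger)$. Hence this subspace has dimension at most $N$.
\end{proof}

\section{Generalization and remarks}\label{sec-5}

Bakharev and Matveenko remark in the last section of \cite{BaMa24} that the inscribed ball is not essential. In the present proof only the description of the partition changes.

\begin{theorem}
Theorem \ref{main} holds for every convex polyhedral angle $\Upsilon'$, whether or not a ball can be inscribed in it.
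\end{theorem}

\begin{proof}
We still have $\Pi=\Upsilon'\setminus\Upsilon$, where $\Upsilon=\{x\colon\max_j\nu_j\cdot(x-O')\leq-1\}$ is now a convex polyhedron that may have several vertices. Its unbounded edges are $n$ rays $\ell_j$, parallel to the edges of $\Upsilon'$ and with the same dihedral angles $\beta_j$. Place the origin of the $j$-th coordinate system $(\xi,z)$ at the initial point of $\ell_j$.

Sort the points of $\Pi$ by the nearest point of $\Upsilon$, as in Section \ref{sec-2.1}. Let $\Pi_0$ consist of those whose nearest point is a vertex or lies on a bounded edge. This is a finite disjoint union of convex sets. It is bounded, because $\Upsilon$ contains a shift of $\Upsilon'$.

The face $\Gamma_j$ is mapped into itself by shifts in the directions $e_j$ and $e_{j+1}$. So it contains the sectors $\{z>0,\ 0<s<cz\}$ adjacent to $\ell_j$ and to $\ell_{j+1}$. These two rays lie on the sides of a plane angle of size $\alpha_j$ that contains $\Gamma_j$, and the bisector of this angle separates the two sectors. Thus the sets \eqref{partition} have all the properties used in Section \ref{sec-4}, and the proofs given there apply without change.
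\end{proof}

\begin{remark}
With $\Lambda=\lambda_1(\omega)$, Lemma \ref{main-lemma} shows that the first eigenvalue of $\omega^R$ with Neumann conditions on the cuts is at least $(1-e^{-kR})\lambda_1(\omega)$, for all $\beta$ and $R$. For $\beta=\pi/2$ the better rate $e^{-2kR}$ is obtained in \cite[Section 2]{DaLaOu18}. Any exponential rate is enough for \eqref{choice}.
\end{remark}

\begin{remark}
The bound $N$ involves no unspecified constants, since $G$ is determined by the angle and by $\Lambda_\dagger$ through \eqref{choice}. It is crude, however, and does not explain the uniqueness of the eigenvalue in the Fichera layer observed numerically in \cite{DaLaOu18}.
\end{remark}

\end{document}
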